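\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbf V}
\newcommand{\MM}{\mathfrak M}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\res}{\mathord\upharpoonright}
\newcommand{\sums}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\lev}{lev}
\title[One Ramsey space versus another]{Generic ultrafilters for one Ramsey space versus another}
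\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Every finite Ramsey monoid with zero has its own version of Hindman's theorem and its own stable ordered-union ultrafilters. It is proved that their existence for $M$ implies their existence for $N$ exactly when $N$ is a homomorphic image of $M$, and that every pattern of existence obeying this rule is consistent. In particular, there may be such ultrafilters on $\FIN_k$ and none on $\FIN_{k+1}$. The proof rests on an exact preservation theorem for selective ultrafilters on all topological Ramsey spaces with finite degrees.
\end{abstract}
\maketitle

\section{Introduction}
Hindman's theorem~\cite{Hi} was the first of a family of partition theorems about block sequences. Carlson~\cite{Ca} and Bergelson, Blass and Hindman~\cite{BBH} allowed letters to be substituted for a variable in the blocks. Gowers~\cite{Go} allowed the blocks to be lowered by the tetris operation. Solecki~\cite{So} recognized that each of these results concerns the action of a finite monoid.

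\begin{Def}
In this paper a \emph{Ramsey monoid} is a finite monoid $M$ with a zero $0\neq1$, which contains no non-trivial group and whose principal right ideals $mM$ are linearly ordered by inclusion. In such a monoid $mn=1$ implies $m=n=1$.

A \emph{word} is a function $s:\omega\to M$ whose support $\{n:s(n)\neq0\}$ is finite. It is \emph{variable} if it takes the value $1$. The least and greatest points of its support are denoted $\min s$ and $\max s$. Write $s<t$ if the support of $s$ lies below that of $t$, and let $s+t$ be the word obtained by joining them. Put $(ms)(n)=m\cdot s(n)$.

A \emph{block sequence} $X$ is a sequence $X(0)<X(1)<\dotsb$ of variable words. Let $\sums X$ be the set of finite sums $\sum_i m_iX(i)$, including the zero word. Let $[X]$ be the set of variable words in $\sums X$, that is, the sums in which some $m_i$ is $1$. $Y$ \emph{refines} $X$ if all of its blocks are in $[X]$, and \emph{almost refines} $X$ if all but finitely many are.
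\end{Def}

\begin{Theorem}[Solecki~\cite{So}; Agostini and Colla~\cite{AC}]\label{thm:AC}
Over a Ramsey monoid, every finite colouring of $[X]$ is constant on $[Y]$ for some refinement $Y$ of $X$.
\end{Theorem}

This is the first main theorem of~\cite{AC}, applied to the pointed $M$-sets $M\times\{i\}$, with $(m,i)$ standing for $mX(i)$. For $\Gamma_k=\{1,\theta,\dots,\theta^k=0\}$ the variable words form $\FIN_k$, and it is Gowers' theorem. The case $k=1$ is Hindman's theorem. For $C_n=\{0,1,a_1,\dots,a_n\}$, where $a_ia_j=a_j$, it is the theorem on located variable words over $n$ letters.

\begin{Def}
An \emph{$M$-ultrafilter} is an ultrafilter $\V$ on the variable words over $M$ which has a base of sets $[X]$ and is \emph{stable}: if $[X_n]\in\V$ for all $n$, then some $X$ with $[X]\in\V$ almost refines every $X_n$.
\end{Def}

The $\Gamma_1$-ultrafilters are the stable ordered-union ultrafilters of Blass~\cite{Bl}. The $\Gamma_k$-ultrafilters are the stable ordered-$T$ ultrafilters of Calder\'on, Di Prisco and Mijares~\cite{CDM}. Under $\CH$ there are $M$-ultrafilters for every $M$, by applying Theorem~\ref{thm:AC} along an almost refining sequence of length $\omega_1$. They are instances of the selective, or generic, ultrafilters that Mijares~\cite{Mi} and Di Prisco, Mijares and Nieto~\cite{DMN} attached to the topological Ramsey spaces of Todorcevic~\cite{To}.

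When does the existence of a generic ultrafilter for one space imply the existence of one for another? Shelah~\cite[XVIII.4]{PIF} produced a model whose only P-point, up to isomorphism, is selective. Raghavan and Stepr\=ans~\cite{RS}, answering Blass, produced a model with many selective ultrafilters on $\omega$ and no stable ordered-union ultrafilters. In both constructions the ultrafilters that are preserved belong to the simplest space, that of Ellentuck. For other spaces there are preservation results for Sacks forcing, such as Zheng's~\cite{Zh}. There are also comparisons of the spaces themselves: Unger and Yung~\cite{UY} show, among other things, that there is no weak projection from the space of $\FIN$ to that of $\FIN_k$ for $k\geq2$. This excludes one way of obtaining the second kind of ultrafilter from the first, but it does not provide a model of $\ZFC$ which has only the first kind.

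The main result of this paper, Theorem~\ref{thm:spectrum}, settles the question for all Ramsey monoids.
\begin{quote}
\emph{A class of Ramsey monoids is, in some forcing extension, the class of all $M$ for which $M$-ultrafilters exist if and only if it is closed under homomorphic images.}
\end{quote}
Thus the hierarchies of Gowers and of Carlson are both strict, and neither implies any part of the other beyond Hindman's theorem. All ground model selective ultrafilters on $\omega$ can be kept, so the case of the empty class recovers the separation in~\cite{RS}.

The forcing part of the proof applies to every topological Ramsey space with finite degrees (Definition~\ref{def:degrees}). To each rapid P-filter $\F$ a proper forcing $\PP(\F)$ with the Sacks property is associated. It prevents $\F$ from being extended to a nowhere dense ultrafilter. Theorem~\ref{thm:preserve} shows that it preserves a selective ultrafilter on such a space \emph{if and only if} $\F$ is not contained in a Rudin--Keisler image of one of the associated ultrafilters on one-step extensions. Consequently, any family of selective ultrafilters on such spaces can be preserved while destroying every rapid P-point and every $N$-ultrafilter that does not come from that family (Theorem~\ref{thm:model}).

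The plan of destroying ultrafilters one at a time by forcing with finitely branching trees is that of~\cite{PIF} and~\cite{RS}. The use of nowhere dense sets comes from~\cite{Sh}. A criterion of a similar shape, for the preservation of P-points by Matet forcing, is due to Eisworth~\cite{Ei}. There are two main new ingredients. Lemma~\ref{lem:positive} separates the Ramsey theory of a space from the forcing, so that no case analysis of ultrafilters is needed. Theorem~\ref{thm:quotient}, which is proved in $\ZFC$, extracts a homomorphism of monoids from an arbitrary Rudin--Keisler reduction.

\section{Preliminaries}
This section describes the ultrafilters to be preserved and the filters to be destroyed. Ultrafilters are on countable sets and may be principal, although P-points are non-principal. An \emph{image} of $\U$ is an ultrafilter $f(\U)=\{Z:f^{-1}(Z)\in\U\}$. Limits are defined by
\[
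\U\text{-}\lim_b d_b=\{Z:Z\in d_b\text{ for $\U$-most }b\}.
\]
$\U$ is \emph{nowhere dense} if every function into $2^\omega$ maps some member of $\U$ onto a nowhere dense set. P-points are nowhere dense, and so are images of nowhere dense ultrafilters.

A \emph{Ramsey space} will mean a closed triple $(\R,\leq,r)$ satisfying the axioms A.1--A.4 of~\cite{To}, with a countable set $\AR$ of approximations. Thus $\R$ is the set of branches of the tree $(\AR,\sqsubseteq)$. Put
\begin{gather*}
[a,A]=\{B\leq A:a\sqsubset B\},\qquad T(A)=\{a:[a,A]\neq\emptyset\},\\
T(b)=\{c:c\leq_{\mathrm{fin}}b'\text{ for some }b'\sqsubseteq b\}.
\end{gather*}
The sets $T(b)$ are finite, $T(A)=\bigcup_nT(r_n(A))$, and $B\leq A$ if and only if $B$ is a branch of $T(A)$. Let $A[c]$ be the set of immediate successors of $c$ in $T(A)$. Call $c\in T(b)$ \emph{new at $b$} if $c\notin T(b')$ for every proper initial segment $b'$ of $b$. Axiom A.4 says that if $c$ is new at $b\sqsubset A$, then every finite colouring of $A[c]$ is constant on $B[c]$ for some $B\in[b,A]$.

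\begin{Def}\label{def:degrees}
$\R$ has \emph{finite degrees} if there are integers $t_n$ such that whenever $b\sqsubset A$ and $c\in T(b)$, every finite colouring of $A[c]$ takes at most $t_{|b|}$ values on $B[c]$ for some $B\in[b,A]$.
\end{Def}

For the Ellentuck space $t_n=n+1$ works. Another example is the space $\R_1$ of~\cite{DT}. There a successor of $c$ adds one block, boundedly many of these blocks lie in $b$, and the rest can be made monochromatic. The axioms, and the assertion that given $t_n$ work, are $\Pi^1_2$. They therefore remain true when $\R$ is reinterpreted in a forcing extension.

For $\G\subseteq\R$ let $T_\G=\bigcup_{A\in\G}T(A)$, and let $\suc(a)$ be the set of immediate successors of $a$ in $T_\G$. A \emph{tree with stem $a$} is a set of extensions of $a$ in $T_\G$ which contains $a$ and is closed under initial segments extending $a$.

\begin{Def}
A non-empty $\G\subseteq\R$ is a \emph{selective ultrafilter on $\R$} if there are ultrafilters $\U_a$ on $\suc(a)$, for $a\in T_\G$, with the following properties. Here a \emph{$\U$-tree} is a tree $S$ with $S\cap\suc(b)\in\U_b$ for all $b\in S$.
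\begin{enumerate}
\item[(S1)] $A[a]\in\U_a$ whenever $A\in\G$ and $a\in T(A)$.
\item[(S2)] For every $\U$-tree $S$ with stem $a$ there is $A\in\G$ such that $a\sqsubset A$ and $\{b\in T(A):a\sqsubseteq b\}\subseteq S$.
\end{enumerate}
The ultrafilters \emph{derived from $\G$} form the least class that contains the principal ultrafilters and is closed under $\U_a$-limits for all $a$.
\end{Def}

This is a version, in terms of trees, of the selectivity of~\cite{DMN}; see Trujillo~\cite{Tr} for such trees. The sets $A[a]$ generate $\U_a$, so $\G$ determines the $\U_a$. Images of derived ultrafilters are derived. Unless something else is specified, $\G$ is from now on a selective ultrafilter on a Ramsey space with finite degrees.

\begin{Def}
For $b\in T_\G$ and $c\in T(b)$, let $D(b,c)$ be the set of ultrafilters on $\suc(c)$ that contain $A[c]$ whenever $b\sqsubset A\in\G$. Let $D(a)=\bigcup_{b\sqsupseteq a}D(b,a)$.
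\end{Def}

\begin{Lemma}\label{lem:D}
Suppose $b\in T_\G$ and $c\in T(b)$.
\begin{enumerate}
\item $D(b,c)$ contains $\U_c$ and the principal ultrafilter at each point of $T(b)\cap\suc(c)$.
\item If $d_{b'}\in D(b',c)$ for all $b'\in\suc(b)$, then $\U_b\text{-}\lim_{b'}d_{b'}\in D(b,c)$.
\item $|D(b,c)|\leq t_{|b|}$.
\item If $c$ is new at $b$, or if $b\sqsubseteq c$, then $D(b,c)=\{\U_c\}$.
\item Every member of $D(b,c)$ is derived from $\G$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) is immediate. For (2), let $b\sqsubset A\in\G$ and $b'\in A[b]$. The part of $T(A)$ above $b'$ is a $\U$-tree, so it has a branch $B\in\G$. Then $A[c]\supseteq B[c]\in d_{b'}$. Now use $A[b]\in\U_b$.

Given $O\subseteq T_\G$, assign rank $0$ to the members of $O$, and rank at most $\alpha$ to $b'$ if $\U_{b'}$-most successors of $b'$ have rank less than $\alpha$. If $b$ has no rank, then some $\U$-tree with stem $b$ misses $O$, and this tree has a branch in $\G$. If $b$ has a rank, then there is a $\U$-tree with stem $b$ all of whose branches meet $O$.

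For (3), suppose $D(b,c)$ has $t_{|b|}+1$ distinct members. Colour $\suc(c)$ with $t_{|b|}+1$ colours so that each colour class belongs to one of them. Let $O$ consist of those $b'\sqsupseteq b$ for which all colours occur in $T(b')$. Every member of $\G$ extending $b$ passes through $O$, so $b$ has a rank. By (S2) there is $A\sqsupset b$ such that every $B\in[b,A]$ passes through $O$. This contradicts the choice of $t_{|b|}$.

The same argument, using A.4, proves the first case of (4). For the second, given $Z\in\U_c$, apply (S2) to the tree with stem $b$ whose only restriction is that the successors of $c$ lie in $Z$.

For (5), let $d\in D(b,c)$ and choose $Z\in d$ belonging to no other member of $D(b,c)$. Let $O=\{b'\sqsupseteq b:T(b')\cap Z\neq\emptyset\}$. Again $b$ has a rank. By (1), (2) and induction on rank, whenever $b'\sqsupseteq b$ has a rank, $D(b',c)$ has a derived member containing $Z$. For $b'=b$ this member is $d$.
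\end{proof}

\begin{Lemma}\label{lem:local}
Let $a\in T_\G$.
\begin{enumerate}
\item $\U_a$ is nowhere dense.
\item Let $\pi$ be a function on $\suc(a)$. Suppose that none of the sets $E_0,E_1,\dots$ belongs to a non-principal ultrafilter $\pi(d)$ with $d\in D(a)$. Then there is $Z\in\U_a$ such that every $\pi[Z]\cap E_n$ is finite.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that for each $b\sqsupseteq a$ a set $Z_b\in\bigcap D(b,a)$ is given. By Lemma~\ref{lem:D}(2), a set in $\bigcap D(b,a)$ is in $\bigcap D(b',a)$ for $\U_b$-most $b'$. Hence there is a $\U$-tree with stem $a$ in which $Z_b\in\bigcap D(b',a)$ whenever $b\sqsubseteq b'$. Let $A\in\G$ be a branch. Each element of $A[a]$ lies in $T(r_n(A))$ for all large $n$. So Lemma~\ref{lem:D}(1) gives $A[a]\subseteq Z_b$ whenever $a\sqsubseteq b\sqsubset A$.

For (1), let $f:\suc(a)\to2^\omega$. For $|b|=|a|+n$, choose a non-empty clopen subset $O_b$ of the $n$th basic open set which contains none of the finitely many limits of $f$ along members of $D(b,a)$. Take $Z_b=f^{-1}(2^\omega\setminus O_b)$. Then $f[A[a]]$ is nowhere dense.

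For (2), let $P_b$ be the finite set of points at which some $\pi(d)$, $d\in D(b,a)$, is principal. For $|b|=|a|+n$ take $Z_b=\{c:\pi(c)\notin E_n\setminus P_b\}$. Then $Z=A[a]$ works.
\end{proof}

Next consider words over a Ramsey monoid $M$. Put $\ell_X(0)=0$ and $\ell_X(i+1)=\max X(i)+1$. Let $X_{<i}$ consist of the first $i$ blocks of $X$, and $X_{\geq i}$ of the others. For an $M$-ultrafilter $\V$ let $\G_\V=\{X:[X]\in\V\}$. Note that $\{t:\min t\geq n\}\in\V$, because its complement contains no $[X]$. The parity argument below is of the kind used in~\cite{Bl}.

\begin{Lemma}\label{lem:diag}
If $\V$ is an $M$-ultrafilter and $Z_n\in\V$ for all $n$, then there is $X\in\G_\V$ with $[X_{\geq i}]\subseteq Z_{\ell_X(i)}$ for all $i$.
\end{Lemma}
\begin{proof}
Stability gives $X^*\in\G_\V$ with $[X^*]\subseteq Z_0$, and a function $g$ such that $t\in Z_{p+1}$ whenever $t\in[X^*]$ and $\min t>g(p)$. Let $\gamma(t)$ count the pairs $p<p'$ of consecutive points of $\supp t$ with $p'>g(p)$. Choose $X\in\G_\V$ refining $X^*$ such that $\gamma$ has constant parity on $[X]$. For $i<j$ the number $\gamma(X(i)+X(j))-\gamma(X(i))-\gamma(X(j))$ is $1$ if $\min X(j)>g(\max X(i))$, and is $0$ otherwise. Its parity is constant, and it is $1$ when $j$ is large. So it is always $1$.
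\end{proof}

\begin{Lemma}\label{lem:words}
The block sequences over $M$, ordered by refinement, form a Ramsey space with finite degrees. If $\V$ is an $M$-ultrafilter, then $\G_\V$ is selective and $\U_a$ is the copy of $\V$ under $t\mapsto a^\frown t$. Every member of $D(b,c)$ is the image of $\V$ under a map $t\mapsto c^\frown(u+mt)$, where $u\in\sums b$ and $m\in M$.
\end{Lemma}
\begin{proof}
Let $c\leq_{\mathrm{fin}}b$ mean that the blocks of $c$ lie in $[b]$. Any two non-zero multiples of a block have intersecting supports. So if $c$ is new at $b\sqsubset A$, then $A[c]=\{c^\frown t:t\in[A_{\geq|b|}]\}$. Axioms A.1--A.3 are now immediate, and A.4 is Theorem~\ref{thm:AC}.

Every word $\sum m_iX(i)$ has the form $mt$ with $t\in[X]$: take for $m$ a coefficient generating the largest right ideal. Hence, for any $c\in T(b)$, the members of $A[c]$ have the form $c^\frown(u+mt)$ with $u\in\sums b$, $m\in M$ and $t\in[A_{\geq|b|}]$. Applying Theorem~\ref{thm:AC} once for each pair $(u,m)$ shows that $t_n=|M|^{n+1}$ works. Also, a set belonging to all of the finitely many corresponding images of $\V$ contains $A[c]$ for some $A\in\G_\V$ extending $b$. This gives the description of $D(b,c)$.

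(S1) is clear. For (S2), let $Z_n$ be the set of $t$ such that $a^\frown t\in S$, and $b^\frown t\in S$ for every $b\in S$ supported below $n$. If $X$ is given by Lemma~\ref{lem:diag}, then $A=a^\frown X$ is as required.
\end{proof}

\begin{Def}
A \emph{rapid P-filter} is a proper filter $\F$ on a countable set, containing the cofinite sets, such that every countable subfamily of $\F$ has a pseudo-intersection in $\F$, and for any finite sets $E_n$ some $Y\in\F$ satisfies $|Y\cap E_n|\leq n$ for all $n$.
\end{Def}

The last lemma of this section is a well-known property of non-meager P-filters.

\begin{Lemma}\label{lem:gap}
Let $\F$ be a rapid P-filter on $\omega$. Given countably many sequences $\langle Y_l:l\in\omega\rangle$ in $\F$, there is $Y\in\F$ such that for each of them $Y\setminus l\subseteq Y_l$ for infinitely many $l$.
\end{Lemma}
\begin{proof}
The conclusion passes to almost subsets of $Y$, so it suffices to treat one sequence. Take a pseudo-intersection $Y^*\in\F$ and $l_0<l_1<\dotsb$ with $Y^*\setminus l_{j+1}\subseteq Y_{l_j}$. Take $Y\subseteq Y^*$ in $\F$ with $|Y\cap l_{2j}|\leq j$ for all $j$. Then $Y$ misses $[l_j,l_{j+1})$ for infinitely many $j$, and these $l_j$ work.
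\end{proof}

\section{The forcing notion}
This section defines $\PP(\F)$ and sets up fusion for it. Until the end of Section~\ref{sec:preserve}, $\F$ is a rapid P-filter on $\omega$. A point $x\in2^{\omega\times\omega}$ is regarded as the sequence of its columns $x_n=x(n,\cdot)\in2^\omega$.

\begin{Def}
A \emph{$k$-pattern on $Y\subseteq\omega$} is a function $\tau:s\times k\to2$, where $s\subseteq Y$ and $|s|\leq k$. A set $K\subseteq2^{\omega\times\omega}$ is \emph{$k$-free on $Y$} if every $k$-pattern on $Y$ is extended by a member of $K$. The \emph{$n$-pieces} of $K$ are the non-empty sets $K_\sigma=\{x\in K:\sigma\subseteq x\}$ with $\sigma\in2^{n\times n}$.

$\PP(\F)$ consists of the non-empty closed sets $K$ such that for every $k$, every piece of $K$ is $k$-free on some member of $\F$. It is ordered by inclusion.
\end{Def}

The whole space is a condition. So are pieces of conditions and finite unions of conditions. The $n$-pieces of $K$ form a finite maximal antichain below $K$. Let $\mathring x$ name the generic point.

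For a statement $\varphi$ of the forcing language, call $(K,\varphi)$ \emph{$k$-free on $Y$} if for every $k$-pattern $\tau$ on $Y$ some extension of $K$ forces both $\varphi$ and $\tau\subseteq\mathring x$. When $\varphi$ is trivially true, this says that $K$ is $k$-free on $Y$.

\begin{Lemma}\label{lem:paste}
Let $(K,\varphi)$ be $k$-free on $Y$ and let $l\geq k$. Suppose that whenever $\sigma\in2^{l\times l}$ and some extension of $K$ forces $\varphi\wedge\sigma\subseteq\mathring x$, there is $L\leq K_\sigma$ such that $(L,\psi)$ is $k$-free on $Y\setminus l$. Then $(K,\psi)$ is $k$-free on $Y$.
\end{Lemma}
\begin{proof}
Given a $k$-pattern on $Y$, its part in the columns below $l$ extends to such a $\sigma$. The remaining part can be forced, together with $\psi$, below the corresponding $L$.
\end{proof}

Fix a countable $\MM\prec H(\chi)$, for a large regular $\chi$, containing the relevant parameters. Fix $Y\in\F$ satisfying Lemma~\ref{lem:gap} for all sequences in $\MM$.

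\begin{Def}
A triple $(K,n,k)$ is \emph{safe} if $K\in\PP(\F)\cap\MM$ and every $n$-piece of $K$ is $k$-free on $Y\setminus n$. A safe triple $(K',n',k+1)$ \emph{continues} it if $K'\leq K$, $n'>\max(n,k)$, and for every $n$-piece $K_\sigma$ and every $k$-pattern $\tau$ on $Y\cap[n,n')$, some member of $K'$ extends $\sigma\cup\tau$.
\end{Def}

Note that $(K,0,0)$ is safe for every condition $K\in\MM$.

\begin{Lemma}\label{lem:step}
Let $(K,n,k)$ be safe, let $\varphi$ have parameters in $\MM$, and let $\mathcal D\in\MM$ be dense open. Suppose that $(K_\sigma,\varphi)$ is $k$-free on $Y\setminus n$ for every $n$-piece $K_\sigma$. Then there is a continuation $(K',n',k+1)$ such that $K'\Vdash\varphi$ and the $n'$-pieces of $K'$ lie in $\mathcal D$.
\end{Lemma}
\begin{proof}
Work first in $\MM$. For every $l$ and every $\rho\in2^{l\times l}$ such that some extension of $K$ forces $\varphi\wedge\rho\subseteq\mathring x$, choose such an extension $L^\rho\in\mathcal D$. Choose $Y_l\in\F$ on which all these $L^\rho$ are $(k+1)$-free.

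There is $n'>\max(n,k)$ with $Y\setminus n'\subseteq Y_{n'}$. Let $K'$ be the union of the $L^\rho$ with $\rho\in2^{n'\times n'}$. These are its $n'$-pieces, so $(K',n',k+1)$ is safe and $K'\Vdash\varphi$. By the hypothesis, each relevant $\sigma\cup\tau$ is contained in one of these $\rho$.
\end{proof}

\begin{Lemma}\label{lem:fusion}
If $(K^{j+1},n_{j+1},j+1)$ continues $(K^j,n_j,j)$ for every $j$, then $\bigcap_jK^j\in\PP(\F)$.
\end{Lemma}
\begin{proof}
Let $K^j_\sigma$ be an $n_j$-piece and let $\tau$ be a $j$-pattern on $Y\setminus n_j$. Starting with $\sigma_j=\sigma$, use the definition of continuation to choose increasing $\sigma_i\in2^{n_i\times n_i}$, for $i\geq j$, such that $K^i_{\sigma_i}\neq\emptyset$ and $\sigma_{i+1}$ contains the part of $\tau$ in the columns $[n_i,n_{i+1})$. Their union lies in $\bigcap_iK^i$ and extends $\sigma\cup\tau$. Thus the intersection is non-empty, and its $n_j$-pieces are $j$-free on $Y\setminus n_j$. Any piece contains an $n_j$-piece for all large $j$.
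\end{proof}

\section{Properness and the destruction of nowhere dense extensions}
Recall that an extension of $\VV$ has the \emph{Sacks property} if for each of its functions $f\in\omega^\omega$ there is a sequence $\langle S_n\rangle\in\VV$ with $f(n)\in S_n$ and $|S_n|\leq2^n$. The bound $2^{n^2}$ gives the same notion. Both results of this section come from one thinning argument.

\begin{Lemma}\label{lem:thin}
Let $K\in\PP(\F)$, let $g\in\omega^\omega$, and let $E\subseteq2^\omega$ be closed and nowhere dense. There are $L\leq K$ and $Y\in\F$ such that $L$ has at most $2^{n^2}$ many $g(n)$-pieces for each $n$, and $L\Vdash\forall y\in Y\,(\mathring x_y\notin E)$.
\end{Lemma}
\begin{proof}
For $s\in2^{<\omega}$ choose an extension $\hat s$ whose basic open set misses $E$. Let $\kappa(l)\geq l$ bound the lengths of the $\hat s$ with $|s|\leq l$. By Lemma~\ref{lem:gap} there are $Y\in\F$ and integers $n_j$, with $n_{j+1}>\kappa(n_j)$, such that every $n_j$-piece of $K$ is $\kappa(n_j)$-free on $Y\setminus n_j$. Choose $j(n)$ with $n_{j(n)}\geq g(n)$. By rapidity, shrink $Y$ so that $|Y\cap n_{j+1}|\leq j$ and $|Y\cap n_{j(n)}|\leq n$ for all $j$ and $n$. Enumerate $Y$ as $y_0<y_1<\dotsb$.

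To each $\vec s\in\prod_i2^i$ assign increasing $\sigma_j\in2^{n_j\times n_j}$ with $K_{\sigma_j}\neq\emptyset$, as follows. Let $\sigma_0$ be independent of $\vec s$. Choose $\sigma_{j+1}$ so that column $y_i$ begins with $\hat s_i$ for every $y_i\in[n_j,n_{j+1})$, making the choice depend only on $\sigma_j$ and these $s_i$. This is possible by freeness, since all these $i$ are less than $j\leq n_j$.

Let $L$ be the compact set of the resulting points $\bigcup_j\sigma_j$. Its $n_j$-pieces are $k$-free on $\{y_i:i\geq k,\ y_i\geq n_j\}\in\F$, so $L$ is a condition. It has at most $2^{0+1+\dots+(n-1)}$ many $n_{j(n)}$-pieces, and it forces each $\mathring x_{y_i}$ to extend some $\hat s$.
\end{proof}

\begin{Cor}\label{cor:proper}
$\PP(\F)$ is proper and has the Sacks property.
\end{Cor}
\begin{proof}
Given $K\in\MM$, apply Lemma~\ref{lem:step}, with trivial $\varphi$, successively to all dense open sets in $\MM$. Lemma~\ref{lem:fusion} yields an $\MM$-generic $K'\leq K$. If $\mathring f\in\MM$ names a member of $\omega^\omega$, then there is $g$ such that every $g(n)$-piece of $K'$ decides $\mathring f(n)$. Now apply Lemma~\ref{lem:thin}.
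\end{proof}

\begin{Theorem}\label{thm:destroy}
Suppose $\VV'$ has the Sacks property over $\VV$ and contains a $(\VV,\PP(\F))$-generic filter. Then in $\VV'$ no nowhere dense ultrafilter extends $\F$.
\end{Theorem}
\begin{proof}
First recall why every nowhere dense $E\in\VV'$ is covered by a closed nowhere dense set coded in $\VV$. Since $\VV'$ is $\omega^\omega$-bounding, there are an interval partition $\langle I_j\rangle\in\VV$ and functions $s_j\in2^{I_j}$ such that no member of $E$ extends any $s_j$. Divide the intervals into consecutive groups, the $n$th having $2^n$ members. In $\VV$ there are $2^n$ guesses for the list of the $s_j$ in the $n$th group, one of them correct. Let $z\in\VV$ follow the $i$th guess on the $i$th interval of each group. The set of reals that differ from $z$ somewhere in every group is the required cover.

Now let $x$ be the generic point, and suppose $\{x_n:n\in Z\}$ is nowhere dense. By the preceding paragraph, Lemma~\ref{lem:thin} and genericity, $Z$ is disjoint from a member of $\F$. So $Z$ belongs to no ultrafilter extending $\F$.
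\end{proof}

\section{Preservation of selective ultrafilters on Ramsey spaces}\label{sec:preserve}
This section determines when $\PP(\F)$ preserves $\G$, and then treats limit stages of iterations.

\begin{Def}
A proper $\omega^\omega$-bounding forcing \emph{preserves} $\G$ if every $\U_a$ generates an ultrafilter in the extension.
\end{Def}

\begin{Lemma}\label{lem:remain}
If $\G$ is preserved, then every $\U$-tree of the extension contains one from $\VV$ with the same stem, so $\G$ remains selective. Every ultrafilter derived from $\G$ in $\VV$ generates an ultrafilter derived from $\G$.
\end{Lemma}
\begin{proof}
Let $\langle d_i:i\in\omega\rangle\in\VV$ be a sequence of ultrafilters, and let $Z_i\in d_i$ be chosen in the extension. By properness there is an array $\langle Z_i^j\rangle\in\VV$, with $Z_i^j\in d_i$, such that each $Z_i$ is some $Z_i^j$. By bounding, $j$ can be taken below $g(i)$ for some $g\in\VV$. Thus $\langle Z_i\rangle$ is refined by the sequence $\langle\bigcap_{j<g(i)}Z_i^j\rangle\in\VV$. This proves the assertion about trees. It also shows that if $\U_a$ and all $d_b$ generate ultrafilters, then $\U_a\text{-}\lim_bd_b$ generates the corresponding limit. The last assertion follows by induction.
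\end{proof}

The next lemma contains all the Ramsey theory needed for preservation.

\begin{Lemma}\label{lem:positive}
Suppose that, in a forcing extension, each ultrafilter $d\in\VV$ is assigned an upward closed family $d^\sharp$ of subsets of its underlying set, so that:
\begin{enumerate}
\item[(L1)] every $\U_b^\sharp$ is a proper filter;
\item[(L2)] if $d$ is principal at $c$, then every member of $d^\sharp$ contains $c$;
\item[(L3)] if $d=\U_b\text{-}\lim_{b'}d_{b'}$ in $\VV$ and $Z\in d^\sharp$, then $\{b':Z\in d_{b'}^\sharp\}\in\U_b^\sharp$.
\end{enumerate}
Then for every $a\in T_\G$ and every $f:\suc(a)\to2$ in the extension, there is a tree $S$ with stem $a$ such that $S\cap\suc(b)$ meets every member of $\U_b^\sharp$ for each $b\in S$, and $f$ is constant on $A[a]$ for each branch $A$ of $S$.
\end{Lemma}
\begin{proof}
For $i<2$ let $S^i$ be the set of $b\sqsupseteq a$ in $T_\G$ such that $f$ has constant value $i$ on $T(b)\cap\suc(a)$. Say that $b\in S^i$ has $i$-rank at most $\alpha$ if
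\[
\{b'\in\suc(b):b'\notin S^i\text{ or $b'$ has $i$-rank less than }\alpha\}\in\U_b^\sharp.
\]
If for some $i$ the node $a$ is in $S^i$ and has no $i$-rank, then the nodes reached from $a$ through members of $S^i$ without $i$-rank form the required tree. Suppose this does not happen. By (L1) there are $Z_c\in\U_c^\sharp$ such that, for both $i$, if $c$ has an $i$-rank then every member of $Z_c\cap S^i$ has a smaller one.

Call $b\sqsupseteq a$ \emph{good} if $Z_c\in d^\sharp$ whenever $a\sqsubseteq c\in T(b)$ and $d\in D(b,c)$. Here $D(b,c)$ is computed in $\VV$. By Lemma~\ref{lem:D}(4), $a$ is good.

Every good $b$ has a good successor. Indeed, fix $c\in T(b)$ extending $a$. In $\VV$, list $D(b',c)$ as $\{d^j_{b'}:j<t_{|b|+1}\}$ for each $b'\in\suc(b)$, allowing repetitions. For each $j$ the $\U_b$-limit of the $d^j_{b'}$ is in $D(b,c)$. So (L3) gives $\{b':Z_c\in(d^j_{b'})^\sharp\}\in\U_b^\sharp$. There are finitely many pairs $(c,j)$, so by (L1) some $b'$ lies in all these sets. If $c$ is new at $b'$, then $D(b',c)=\{\U_c\}$. Hence $b'$ is good.

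Let $A\sqsupset a$ be a branch through good nodes. By (L2) and Lemma~\ref{lem:D}(1), $A[c]\subseteq Z_c$ whenever $a\sqsubseteq c\in T(A)$. Applying A.4 in the extension, find $B\in[a,A]$ and $i$ such that $f$ has constant value $i$ on $B[a]$. The nodes $r_n(B)$, for $n\geq|a|$, all lie in $S^i$. The first has an $i$-rank, so their $i$-ranks form an infinite decreasing sequence. This is a contradiction.
\end{proof}

Thus, to preserve $\G$, it is enough to find branches in $\G$ through trees like $S$. For $\PP(\F)$ the appropriate families $d^\sharp$ are as follows.

\begin{Def}
Let $d$ be an ultrafilter on $\Omega$ and let $\mathring Z$ be a $\PP(\F)$-name for a subset of $\Omega$. Say that $K$ \emph{favours $\mathring Z$ along $d$} if for every $L\leq K$ and every $k$ there is $Y\in\F$ such that $(L,c\in\mathring Z)$ is $k$-free on $Y$ for $d$-most $c$.

In the extension, $Z$ is \emph{$d$-available} if some name for it is favoured along $d$ by a condition in the generic filter. Let $d^\sharp=\{Z\subseteq\Omega:\Omega\setminus Z\text{ is not $d$-available}\}$.
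\end{Def}

It is essential that $Y$ does not depend on $c$. The available sets are closed upwards, $\Omega$ is available, and $\emptyset$ is not. If the conditions favouring $\mathring Z$ are dense below $K$, then $K$ favours $\mathring Z$. Hence $K$ favours $\mathring Z$ if and only if it forces that $\mathring Z$ is available.

\begin{Lemma}\label{lem:sharp}
These families satisfy (L2) and (L3). If no image of any $\U_b$ extends $\F$, then they also satisfy (L1).
\end{Lemma}
\begin{proof}
If $d$ is principal at $c$, then every set containing $c$ is available. This gives (L2).

For (L3), let $d=\U\text{-}\lim_bd_b$, and let $\varphi_b$ say that $\mathring Z$ is $d_b$-available. Suppose $K$ forces that $\{b:\varphi_b\}$ is $\U$-available. It must be shown that $K$ favours $\mathring Z$ along $d$. Fix $L\leq K$ and $k$. There are $Y^*\in\F$ and $E\in\U$ such that $(L,\varphi_b)$ is $k$-free on $Y^*$ for all $b\in E$.

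For $b\in E$ and $\sigma\in2^{l\times l}$, choose if possible an extension $L^{b,\sigma}$ of $L$ forcing $\varphi_b\wedge\sigma\subseteq\mathring x$. It favours $\mathring Z$ along $d_b$. So there is $Y^b_l\in\F$ such that, for $d_b$-most $c$, all the finitely many pairs $(L^{b,\sigma},c\in\mathring Z)$ are $k$-free on $Y^b_l$. By Lemma~\ref{lem:gap} there is $Y\subseteq Y^*$ in $\F$ such that for every $b\in E$ some $l\geq k$ satisfies $Y\setminus l\subseteq Y^b_l$. By Lemma~\ref{lem:paste}, the set of $c$ for which $(L,c\in\mathring Z)$ is $k$-free on $Y$ belongs to $d_b$ for every $b\in E$. Hence it belongs to $d$.

For (L1), let $d=\U_b$. Suppose $K$ favours $\mathring Z_0\cup\mathring Z_1$ along $d$ but does not favour $\mathring Z_0$. It suffices to find an extension favouring $\mathring Z_1$. There are $L\leq K$ and $k$ such that, for every $Y\in\F$, the pair $(L,c\in\mathring Z_0)$ fails to be $k$-free on $Y$ for $d$-most $c$. It will be shown that $L$ favours $\mathring Z_1$.

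Let $L'\leq L$ and $k'\geq k$. Choose $Y\in\F$ such that $(L',c\in\mathring Z_0\cup\mathring Z_1)$ is $2k'$-free on $Y$ for $d$-most $c$. For $d$-most $c$ there is also a $k$-pattern $\tau_c:s_c\times k\to2$ on $Y$ such that
\[
L\Vdash\tau_c\subseteq\mathring x\rightarrow c\notin\mathring Z_0.
\]
There are $k$ functions of $c$ whose values cover $s_c$. None of the corresponding images of $d$ extends $\F$. So there is $Y'\subseteq Y$ in $\F$ such that $s_c\cap Y'=\emptyset$ for $d$-most $c$. For $d$-most $c$ and every $k'$-pattern $\tau$ on $Y'$, the function $\tau\cup\tau_c$ therefore extends to a $2k'$-pattern on $Y$. Some extension of $L'$ forces $\tau\cup\tau_c\subseteq\mathring x$ and $c\in\mathring Z_0\cup\mathring Z_1$, and this extension must force $c\in\mathring Z_1$. Thus $(L',c\in\mathring Z_1)$ is $k'$-free on $Y'$ for $d$-most $c$.
\end{proof}

\begin{Theorem}\label{thm:preserve}
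Let $\F$ be a rapid P-filter and let $\G$ be a selective ultrafilter on a Ramsey space with finite degrees. Then $\PP(\F)$ preserves $\G$ if and only if no image of any $\U_a$ extends $\F$.
\end{Theorem}
\begin{proof}
If $\G$ is preserved, then every image of $\U_a$ generates a nowhere dense ultrafilter, by Lemmas~\ref{lem:remain} and~\ref{lem:local}. By Theorem~\ref{thm:destroy} it cannot extend $\F$.

For the converse, suppose $K$ forces that $\mathring S$ is a tree with stem $a$ in which the successors of each node $b$ form a $\U_b$-available set. By Lemmas~\ref{lem:positive} and~\ref{lem:sharp}, it suffices to find $A\in\G$ and an extension of $K$ forcing that $A$ is a branch of $\mathring S$.

Take $\MM$ and $Y$ as in the definition of safe triples, with $K,\mathring S,\G\in\MM$. A $\U$-tree with stem $a$ will be built, together with safe triples $(K^b,n_b,|b|-|a|)$ for its nodes, such that $K^b\Vdash b\in\mathring S$. Start with $(K,0,0)$.

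Suppose the triple $(K^b,n_b,k)$ is given. The condition $K^b$ favours $\mathring S\cap\suc(b)$ along $\U_b$. So there is a sequence $\langle Y_l\rangle\in\MM$ in $\F$ such that for every $l$-piece $L$ of $K^b$, the pair $(L,b'\in\mathring S)$ is $k$-free on $Y_l$ for $\U_b$-most $b'$. Choose $l>\max(n_b,k)$ with $Y\setminus l\subseteq Y_l$. By Lemma~\ref{lem:paste}, for $\U_b$-most $b'$, the pair $(K^b_\sigma,b'\in\mathring S)$ is $k$-free on $Y\setminus n_b$ for every $n_b$-piece $K^b_\sigma$. Put these $b'$ into the tree. For each of them, Lemma~\ref{lem:step} provides a continuation forcing $b'\in\mathring S$.

This $\U$-tree has a branch $A\in\G$. By Lemma~\ref{lem:fusion}, the intersection of the $K^b$ along $A$ is the required condition.
\end{proof}

The next theorem extends, for bounding iterations, the theorem of Blass and Shelah~\cite{BS} on P-points.

\begin{Theorem}\label{thm:limit}
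Let $\PP_\delta$ be a countable support iteration of proper $\omega^\omega$-bounding forcings, of limit length $\delta$. If $\PP_\alpha$ preserves $\G$ for every $\alpha<\delta$, then so does $\PP_\delta$.
\end{Theorem}
\begin{proof}
$\PP_\delta$ is proper and $\omega^\omega$-bounding~\cite{Ab}. In its extension, let $d^\sharp$ be the filter generated by $d$. Then (L1)--(L3) hold. So suppose $p$ forces that $\mathring S$ is a tree with stem $a$ in which the successors of each node $b$ meet every member of $\U_b$. By Lemma~\ref{lem:positive}, it suffices to force below $p$ that some $A\in\G$ is a branch of $\mathring S$.

Take a countable $\MM\prec H(\chi)$ containing all these objects, and ordinals $0=\delta_0<\delta_1<\dotsb$ in $\MM$, cofinal in $\delta\cap\MM$. Write $H_n$ for the generic filter on $\PP_{\delta_n}$. A \emph{scheme} in $\VV[H_n]$ consists of a $\U$-tree $R\in\VV$ and conditions $q_b\leq p$, for $b\in R$, which decrease along the tree and satisfy $q_b\res\delta_n\in H_n$ and $q_b\Vdash b\in\mathring S$. It \emph{starts with} $(c,q_c)$, where $c$ is the stem of $R$.

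Any pair $(c,q)$ with $q\leq p$, $q\res\delta_n\in H_n$ and $q\Vdash c\in\mathring S$ starts a scheme. Indeed, by density, the set of $b\in\suc(c)$ which are forced into $\mathring S$ by some $q'\leq q$ with $q'\res\delta_n\in H_n$ meets every member of $\U_c$. So it belongs to the ultrafilter generated by $\U_c$ in $\VV[H_n]$. Continue recursively, and pass to a subtree in $\VV$ by Lemma~\ref{lem:remain}.

Fix a scheme $\Sigma_0\in\MM$ starting with $(a,p)$. By (S2), its tree has a branch $A\in\G$ such that
\begin{equation}\label{eq:generic}
r_{j+1}(A)\in Z_{r_j(A)}\text{ for all large }j,\quad\text{whenever }\langle Z_b\rangle\in\MM\cap\prod_b\U_b.
\end{equation}
Next construct $\MM$-generic conditions $p_n\in\PP_{\delta_n}$, with $p_{n+1}\res\delta_n=p_n$, and names for schemes $\Sigma_n$. The condition $p_n$ is to force that $\Sigma_n\in\MM[H_n]$, that $A$ is a branch of its tree, and that it starts with a pair $(c_n,q^n)$, where $|c_n|\geq n$ and $q^n\leq q^{n-1}$ if $n>0$.

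Suppose $p_n\in H_n$, and let $\Sigma_n=\langle q_c:c\in R\rangle$. Work in $\MM[H_n]$. For each $c\in R$ choose a tree $R^c\in\VV$ and a condition $u_c\leq q_c\res\delta_{n+1}$ with $u_c\res\delta_n\in H_n$, such that $u_c$ forces that $(c,q_c)$ starts a scheme in $\VV[H_{n+1}]$ with tree $R^c$. Let $Z_b$ be the intersection of $\suc(b)$ with the finitely many $R^c$ that contain $b$.

As in Lemma~\ref{lem:remain}, $\langle Z_b\rangle$ is refined by a sequence from $\VV\cap\prod_b\U_b$. By genericity this sequence can be taken in $\MM$. So by~\eqref{eq:generic}, $A$ is a branch of $R^c$ for every sufficiently long $c\sqsubset A$. Let $c_{n+1}$ be such a $c$, of length greater than $n$. Then $u_{c_{n+1}}\in\MM$. The properness extension lemma~\cite{Ab} gives an $\MM$-generic $p_{n+1}$, with $p_{n+1}\res\delta_n=p_n$, forcing $u_{c_{n+1}}\in H_{n+1}$. Let $\Sigma_{n+1}\in\MM[H_{n+1}]$ be a scheme as promised by $u_{c_{n+1}}$.

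The $q^n$ form a decreasing sequence of members of $\MM$, and $p_n$ forces $q^n\res\delta_n\in H_n$. As in the usual proof that properness is preserved at limits, $\bigcup_np_n$ forces all the $q^n$, including $q^0=p$, into the generic filter. So it forces that $A$ is a branch of $\mathring S$.
\end{proof}

\section{Recovering a monoid from its ultrafilters}
The results of this section are proved in $\ZFC$. Fix a Ramsey monoid $N$ and an $N$-ultrafilter $\W$. The letter $Y$ now ranges over $\G_\W$. The first task is to attach a rapid P-filter to $\W$, although $\W$ is not a P-point.

\begin{Def}
For a variable word $t$, let $t'$ be obtained by erasing everything after the last occurrence of $1$. Let $\W'$ be the image of $\W$ under $t\mapsto t'$. It is generated by the sets $[Y]'=\{t':t\in[Y]\}$. For a word $u$, let $u+\W'$ be the image of $\W$ under $t\mapsto u+t'$. Put $\F_\W=\bigcap_u(u+\W')$.
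\end{Def}

The members of $[Y]'$ are the words $\sum_{l<r}n_lY(l)+Y(r)'$. Their accumulation points in $N^\omega$ are the finite or infinite sums $\sum_ln_lY(l)$. So sending $Z\in\W'$ to the set of variable words that are accumulation points of $Z$ gives a monotone cofinal map into $\W$. Thus $\W$ is definable from $\W'$, and the two are Tukey equivalent.

\begin{Lemma}\label{lem:FW}
$\F_\W$ is a rapid P-filter contained in $\W'$, and no P-point extends it.
\end{Lemma}
\begin{proof}
Given $Y$, let $L_i=\{u+Y(i)':\supp u\subseteq\ell_Y(i)\}$. Then $\bigcup_iL_i\in\F_\W$. For any $E_n\in\F_\W$, Lemma~\ref{lem:diag} gives $Y$ such that $L_i\subseteq E_{\ell_Y(i)}$ for all $i$. If the $E_n$ decrease, then $\bigcup_iL_i$ is a pseudo-intersection of them. Given finite sets $B_j$, let instead $E_n$ be the complement of $\bigcup\{B_j:j<|N|^{n+1}\}$. If $L_i$ meets $B_j$, then $j\geq|N|^{\ell_Y(i)+1}>|L_0\cup\dots\cup L_i|$. This proves rapidity.

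No $u+\W'$ is a P-point, because $u+w\mapsto\min w$ is neither constant nor finite-to-one on any of its members. So a P-point has, for each $u$, a member outside $u+\W'$. A pseudo-intersection of these members has its complement in $\F_\W$.
\end{proof}

\begin{Lemma}\label{lem:recognize}
The following are equivalent:
\begin{enumerate}
\item $\W'$ is derived from $\G$;
\item some image of some $\U_a$ extends $\F_\W$;
\item $\W'$ is an image of a member of some $D(a)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(3) implies (1) by Lemma~\ref{lem:D}(5).

If (2) fails, then by induction no derived ultrafilter extends $\F_\W$, so (1) fails. To see this, consider $\U_a\text{-}\lim_bd_b$. If most $d_b$ are principal, it is an image of $\U_a$. Otherwise, use that each $d_b$ omits a member of $\F_\W$. A pseudo-intersection of these members is omitted by every non-principal $d_b$, and hence by the limit.

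Now suppose $\F_\W\subseteq\pi(\U_a)$. Let $O_{Y,n}=\{w:w\res[n,\infty)\in[Y]'\}$, where restrictions are extended by zeros. Say that a non-principal ultrafilter \emph{follows} $Y$ if it contains some $O_{Y,n}$. In that case it contains $O_{Y,\ell_Y(i)}$ for all large $i$, and it follows every sequence that $Y$ almost refines.

For every $Y$ there is $d\in D(a)$ such that $\pi(d)$ follows $Y$. Otherwise Lemma~\ref{lem:local}(2) gives $Z\in\U_a$ such that $\pi[Z]$ meets every $O_{Y,n}$ in a finite set. Every $u+\W'$ follows $Y$, so the complement of $\pi[Z]$ would belong to $\F_\W\subseteq\pi(\U_a)$.

Since $D(a)$ is countable and $\W$ is stable, there is a single $d\in D(a)$ such that $q=\pi(d)$ follows every $Y$. Let $z\in N^\omega$ be the limit of $q$. For every $Y$, the support of $z$ is almost contained in $\bigcup_l\supp Y(l)$. If it were infinite, Lemma~\ref{lem:diag} would give a $Y$ with a point of $\supp z$ between any two consecutive blocks. So $\supp z\subseteq n_0$ for some $n_0$. For each $n\geq n_0$ it follows that $w\res[n_0,\infty)=w\res[n,\infty)$ for $q$-most $w$. Hence the image of $q$ under $w\mapsto w\res[n_0,\infty)$ contains every $[Y]'$, and so it is $\W'$.
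\end{proof}

\begin{Theorem}\label{thm:quotient}
Let $\V$ be an $M$-ultrafilter and $\W$ an $N$-ultrafilter. If $\W'$ is derived from $\G_\V$, then $N$ is a homomorphic image of $M$.
\end{Theorem}
\begin{proof}
By Lemmas~\ref{lem:recognize} and~\ref{lem:words}, $\W'=\pi(\V)$ for some $\pi$. It will be shown that on a large set $\pi$ acts block by block, according to finitely many rules, and that one of these rules carries a homomorphism. Throughout, $X$ ranges over $\G_\V$ and ``most'' means $\V$-most.

A \emph{level} is a principal right ideal of $M$. The level $\lev u$ of a word is the right ideal generated by its values. Let $m\V$ be the image of $\V$ under $t\mapsto mt$, and put $d+d'=d\text{-}\lim_s(s+d')$. If $s<t$ are in $[X]$, then so are $s+kt$ and $ks+t$. Hence $\V+k\V=\V=k\V+\V$, and therefore
\[
m\V+mk\V=m\V=mk\V+m\V\qquad(m,k\in M).
\]
It follows that $e_J=m\V$ depends only on the level $J=mM$, and that $e_I+e_J=e_{I\cup J}$. Recall that every word in $\sums X$ is $mt$ for some $t\in[X]$. Consequently:
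\begin{enumerate}
\item[$(*)$] for every finite colouring of the words there is $X$ such that the colour of $u\in\sums X$ depends only on $\lev u$.
\end{enumerate}
Call $(u,J)$ \emph{admissible for $X$} if $u\in\sums X$ and $\lev u\cup J=M$. This is equivalent to $[X]\in u+e_J$. When $\lev u\cup J=M$, let $\rho_J(u)\in N^\omega$ be the limit of $\pi$ along $u+e_J$. In particular $\rho_{\{0\}}(u)=\pi(u)$.

Put $Y^*=\sums Y\cup[Y]'$. This is the set of words in the closure of $[Y]'$. If $\pi$ maps $[X]$ into $[Y]'$ and $(u,J)$ is admissible for $X$, then $\rho_J(u)$ lies in that closure. By Lemma~\ref{lem:diag} and stability, $Y$ can be chosen so that the closure omits those of the countably many $\rho_J(u)$ that have infinite support. So, for all sufficiently fine $X$, the $\rho_J(u)$ with $(u,J)$ admissible are words.

Suppose $u\in\sums X$ and $\lev u\cup mM\cup J=M$. Then $\rho_J(u+mt)$ converges to $\rho_{mM\cup J}(u)$ as $t$ runs along $\V$. So for most $t$,
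\begin{equation}\label{eq:increment}
\rho_J(u+mt)=\rho_{mM\cup J}(u)+\delta_{u,m,J}(t),
\end{equation}
where the word $\delta_{u,m,J}(t)$ converges to $0$ along $\V$. Let $\Delta$ be the set of word-valued functions $\delta$, identified modulo $\V$, which converge to $0$ and are such that for every $Y$, $\delta(t)\in Y^*$ for most $t$.

\begin{Claim}
For all sufficiently fine $X$, the functions $\delta_{u,m,J}$ with $u\in\sums X$ belong to $\Delta$.
\end{Claim}
\begin{proof}
Suppose $\delta$ converges to $0$ and $Y$ almost refines $Y_1$. If $\delta(t)\in Y^*$ for most $t$, then $\delta(t)\in Y_1^*$ for most $t$. So by stability a single $Y$ witnesses $\delta\notin\Delta$ for all those of the countably many $\delta=\delta_{u,m,J}$ that are not in $\Delta$. Refine $X$ so that $\pi$ maps $[X]$ into $[Y]'$. For $u\in\sums X$ and most $t$, the left side of~\eqref{eq:increment} is in $Y^*$, and $\delta_{u,m,J}(t)$ is its restriction to some $[\ell_Y(i),\infty)$. Such a restriction is again in $Y^*$. By the choice of $Y$, $\delta_{u,m,J}\in\Delta$.
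\end{proof}

\begin{Claim}
$\Delta$ is finite.
\end{Claim}
\begin{proof}
Let $\delta_1,\dots,\delta_r\in\Delta$ be distinct. Let $p_{ij}(t)$ be the first position at which $\delta_i(t)$ and $\delta_j(t)$ differ, or $0$ if they are equal. By $(*)$ there is $X$ such that, for each of these functions $p$ and all admissible $(u,J)$, whether $p(u+e_J)$ is principal depends only on $(\lev u,J)$. The \emph{type} of $p$ is the set of pairs for which it is principal. There are at most $\kappa=2^{|M|^2}$ types.

Suppose $p$ and $\tilde p$ have the same type. Apply Lemma~\ref{lem:local}(2), with $a=\emptyset$ and $E_n=\{n\}\times\omega$, to the map which is $(p,\tilde p)$ on $[X]$ and constant elsewhere. Its hypothesis holds because the members of $D(\emptyset)$ have the form $u+e_J$. The conclusion is that $\tilde p(t)\leq g(p(t))$ for most $t$, for some increasing $g$. One $g$ serves for all such pairs.

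Choose $Y$ with $\min Y(l+1)>g(\max Y(l))$ for all $l$. Choose $t$ satisfying all these inequalities, such that the $\delta_i(t)$ are distinct members of $Y^*$. Each $p_{ij}(t)$ lies in the support of a block of $Y$, and functions of the same type give the same block. So the $\delta_i(t)$ are distinguished by their restrictions to at most $\kappa$ blocks. Members of $Y^*$ have at most $|N|+1$ restrictions to any block. Hence $r\leq(|N|+1)^\kappa$.
\end{proof}

By these claims and $(*)$, it may be assumed that for $u\in\sums X$ the function $\delta_{u,m,J}$ depends on $u$ only through $I=\lev u$. Fix a representative $\delta_{I,m,J}$. Choose a strictly increasing $\lambda\in\omega^\omega$ such that $\rho_M(0)$, and all $\delta_{I,m,J}(s)$ with $\supp s\subseteq n$, are supported below $\lambda(n)$. By Lemma~\ref{lem:diag} there are arbitrarily fine $X$ such that:
\begin{enumerate}
\item[(a)] \eqref{eq:increment} holds, with these representatives, for $u\in\sums{X_{<i}}$ and $t\in[X_{\geq i}]$;
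\item[(b)] all $\delta_{I,m,J}(X(i))$ are supported in $Q_i=[\lambda(\ell_X(i)),\lambda(\ell_X(i+1)))$.
\end{enumerate}
Let $s=\sum_im_iX(i)\in[X]$. Let $I_i$ and $J_i$ be the levels of $\sum_{j<i}m_jX(j)$ and $\sum_{j>i}m_jX(j)$. Applying~\eqref{eq:increment} once for each block gives
\begin{equation}\label{eq:blocks}
\pi(s)\res Q_i=\delta_{I_i,m_i,J_i}(X(i)).
\end{equation}
Call $i$ \emph{steady} for $s$ if $m_i\in I_i\cap J_i$. The $I_i$ increase and the $J_i$ decrease, so at most $2|M|$ indices are not steady. On an interval of steady indices, $(I_i,J_i)$ is constant and $I_i\cup J_i=M$.

\begin{Claim}\label{claim:onto}
There are levels $I,J$ with $I\cup J=M$ such that for most $t$ there is $p$ with $\{\delta_{I,m,J}(t)(p):m\in I\cap J\}=N$.
\end{Claim}
\begin{proof}
Otherwise choose $X$, satisfying (a) and (b), so that there is no such $p$ for any pair $(I,J)$ and any $t\in[X]$. Choose $Y$ with $[Y]'\subseteq\pi[[X]]$. Choose a long finite sequence of blocks $Y(l_\nu)$ and positions $p_\nu\in Q_{i_\nu}$, with $l_\nu$ and $i_\nu$ strictly increasing and $Y(l_\nu)(p_\nu)=1$. Assign to the indices $\nu$ the pairs $(I,J)$ with $I\cup J=M$, in $2|M|+1$ consecutive rounds, each of which lists all pairs. If $(I,J)$ is assigned to $\nu$, choose
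\[
n_\nu\in N\setminus\{\delta_{I,m,J}(X(i_\nu))(p_\nu):m\in I\cap J\}.
\]
For large $l$ the word $\sum_\nu n_\nu Y(l_\nu)+Y(l)'$ is $\pi(s)$ for some $s\in[X]$. Some round lies within an interval of indices steady for $s$. That round contains a $\nu$ whose assigned pair is $(I_{i_\nu},J_{i_\nu})$. But $\pi(s)(p_\nu)=n_\nu$, contradicting~\eqref{eq:blocks}.
\end{proof}

Fix such $I$ and $J$. Put $L=I\cap J$ and write $\delta_m=\delta_{I,m,J}$ for $m\in L$. Define $\Psi(t):\omega\to N^L$ by $\Psi(t)(p)(m)=\delta_m(t)(p)$. Choose $X$, satisfying (a) and (b), such that $\Psi(t)$ has the same range $P\subseteq N^L$ for all $t\in[X]$. By Claim~\ref{claim:onto}, $P$ contains a surjection from $L$ onto $N$.

Let $u$ be a multiple of $X(0)$ of level $I$. For $t=\sum_ik_iX(i)\in[X_{\geq1}]$ and $m\in L$, compute $\rho_J(u+mt)$ by~\eqref{eq:increment}, first in one step and then block by block. This gives
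\begin{equation}\label{eq:additive}
\delta_m(t)=\sum_i\delta_{mk_i}(X(i)).
\end{equation}
Taking $t=X(1)+kX(2)$ shows that if $f\in P$ and $k\in M$, then the function $m\mapsto f(mk)$ is in $P$.

Choose $Y$ such that no $Q_i$ meets the supports of two of its blocks. There is $t\in[X_{\geq1}]$ with $\delta_m(t)\in\sums Y$ for all $m\in L$. Indeed, refine $X_{\geq1}$ to $\tilde X$ so that on $[\tilde X]$ each $\delta_m$ takes values in $Y^*$ and is either always zero or never zero. Let $t=\tilde X(0)$. By~\eqref{eq:additive}, $\delta_m(t)+\delta_m(\tilde X(j))\in Y^*$ for all $j>0$. Only the last block of a member of $Y^*$ can be truncated. Taking $j$ large therefore gives $\delta_m(t)\in\sums Y$.

Some $X(i)$ has coefficient $1$ in $t$. By~\eqref{eq:additive}, $\Psi(t)$ takes every non-zero value in $P$ on $Q_i$. So $Q_i$ meets the support of exactly one block $Y(l)$. Let $f(m)$ be the coefficient of $Y(l)$ in $\delta_m(t)$. Then every member of $P$ has the form $m\mapsto f(m)n$ with $n\in N$. Also $f\in P$, because $Y(l)$ takes the value $1$. Since $P$ contains a surjection and $N$ is finite, $f$ is onto $N$.

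Consequently, for every $k\in M$ there is $h(k)\in N$ such that
\[
f(mk)=f(m)h(k)\qquad\text{for all }m\in L.
\]
It is unique because $f$ takes the value $1$. By uniqueness, $h(1)=1$ and $h(kk')=h(k)h(k')$. Finally, write $L=m_0M$. Then $N=f[L]=f(m_0)h[M]$, so $|h[M]|\geq|N|$. Thus $h$ is onto.
\end{proof}

\section{A model with few generic ultrafilters}
The preceding results are now combined in an iteration. Put $S^2_1=\{\alpha<\omega_2:\mathrm{cf}(\alpha)=\omega_1\}$. A preserved ultrafilter will be identified with the ultrafilter it generates.

\begin{Theorem}\label{thm:model}
Assume $\CH$ and $\diamondsuit(S^2_1)$. Let $\mathfrak G$ be any set of selective ultrafilters, each on some Ramsey space with finite degrees. There is a proper, $\aleph_2$-c.c.\ forcing with the Sacks property which preserves every member of $\mathfrak G$ and forces the following:
\begin{enumerate}
\item every rapid P-point is an image of one of the ultrafilters $\U_a$ of a member of $\mathfrak G$;
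\item for every Ramsey monoid $N$ and every $N$-ultrafilter $\W$, the Tukey equivalent ultrafilter $\W'$ is derived from a member of $\mathfrak G$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Define a countable support iteration of length $\omega_2$, and write $\VV_\alpha$ for the extension by $\PP_\alpha$. Suppose the diamond sequence at $\alpha$ codes a $\PP_\alpha$-name. If its value in $\VV_\alpha$ is a rapid P-point on $\omega$, let $\F$ be this P-point. If its value is an $N$-ultrafilter $\W$, let $\F=\F_\W$, identifying the underlying set with $\omega$. Force with $\PP(\F)$ if $\F$ is defined and no image of any $\U_a$ of any member of $\mathfrak G$ extends it. In all other cases force trivially.

The iterands are proper, have the Sacks property, and have size at most $2^{\aleph_0}$. By the standard iteration theorems~\cite{Ab,BJ,PIF}, $\CH$ holds in each $\VV_\alpha$ with $\alpha<\omega_2$, and $\PP_{\omega_2}$ is proper and $\aleph_2$-c.c. Moreover, $\VV_{\omega_2}$ is a proper extension of each $\VV_\alpha$ with the Sacks property. By induction, using Lemma~\ref{lem:remain} and Theorems~\ref{thm:preserve} and~\ref{thm:limit}, every $\PP_\alpha$ with $\alpha\leq\omega_2$ preserves every member of $\mathfrak G$.

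Let $\W$ be an $N$-ultrafilter in $\VV_{\omega_2}$. By the usual reflection argument, as in~\cite[\S7]{RS}, there is $\alpha\in S^2_1$ such that $\W_\alpha=\W\cap\VV_\alpha$ is an $N$-ultrafilter in $\VV_\alpha$ and is the value of the name coded at $\alpha$. The ultrafilter $\W'$ extends $\F_{\W_\alpha}$, and it is nowhere dense by Lemmas~\ref{lem:local} and~\ref{lem:words}. So by Theorem~\ref{thm:destroy}, $\PP(\F_{\W_\alpha})$ was not used at stage $\alpha$. Hence in $\VV_\alpha$ an image of some $\U_a$, belonging to some $\G\in\mathfrak G$, extends $\F_{\W_\alpha}$. By Lemma~\ref{lem:recognize}, $\W_\alpha'$ is derived from $\G$ in $\VV_\alpha$. By Lemma~\ref{lem:remain} it generates a derived ultrafilter in $\VV_{\omega_2}$, which must be $\W'$. This proves (2).

In the same way, a rapid P-point of $\VV_{\omega_2}$ reflects to a rapid P-point of some $\VV_\alpha$ which is contained in, and hence equal to, some $\pi(\U_a)$. Since $\U_a$ is preserved, (1) follows.
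\end{proof}

\section{Models with a prescribed class of monoids}
It remains to choose the family $\mathfrak G$. Homomorphic images are understood to have $0\neq1$.

\begin{Theorem}\label{thm:spectrum}
\begin{enumerate}
\item In $\ZFC$, the class of Ramsey monoids $M$ for which an $M$-ultrafilter exists is closed under homomorphic images.
\item Assume $\CH$ and $\diamondsuit(S^2_1)$, and let $\mathcal C$ be a class of Ramsey monoids closed under homomorphic images. There is a cardinal preserving extension in which an $N$-ultrafilter exists if and only if $N\in\mathcal C$. It preserves all ground model $M$-ultrafilters with $M\in\mathcal C$. It also preserves every ground model selective ultrafilter, on a space with finite degrees, whose $\U_a$ are all P-points. In particular it preserves all selective ultrafilters on $\omega$.
\end{enumerate}
\end{Theorem}
\begin{proof}
For (1), let $h:M\to N$ be a surjective homomorphism, and apply it to words coordinatewise. Since $h(0)=0$ and $h(1)=1$, it sends a block sequence $X$ to a block sequence $hX$, and it maps $[X]$ onto $[hX]$. It also respects almost refinement. So the image of an $M$-ultrafilter under $h$ is an $N$-ultrafilter.

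For (2), let $\mathfrak G$ consist of all $\G_\V$, where $\V$ is an $M$-ultrafilter with $M\in\mathcal C$, together with all the selective ultrafilters whose $\U_a$ are P-points. Apply Theorem~\ref{thm:model}. By $\CH$ there is such a $\V$ for every $M\in\mathcal C$. It generates an ultrafilter with a base of sets $[X]$, and this ultrafilter is stable by properness.

Conversely, let $\W$ be an $N$-ultrafilter in the extension. Then $\W'$ is derived from some $\G\in\mathfrak G$. The $\U_a$ of $\G$ cannot all be P-points, since Lemma~\ref{lem:recognize} would then give a P-point extending $\F_\W$, contrary to Lemma~\ref{lem:FW}. So $\W'$ is derived from $\G_\V$ for an $M$-ultrafilter $\V$ with $M\in\mathcal C$. By Theorem~\ref{thm:quotient}, $N$ is a homomorphic image of $M$. Hence $N\in\mathcal C$.
\end{proof}

\begin{Cor}
Assume that $\ZFC$ is consistent.
\begin{enumerate}
\item $\ZFC$ proves that the existence of an $M$-ultrafilter implies the existence of an $N$-ultrafilter if and only if $N$ is a homomorphic image of $M$.
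\item For any $1\leq k\leq\omega$ and $0\leq n\leq\omega$, it is consistent that $\Gamma_i$-ultrafilters exist exactly for the positive integers $i\leq k$, and $C_j$-ultrafilters exist exactly for the integers $0\leq j\leq n$.
\end{enumerate}
\end{Cor}
\begin{proof}
$\CH$ and $\diamondsuit(S^2_1)$ can be forced. For (1), apply Theorem~\ref{thm:spectrum} to the class of homomorphic images of $M$. For (2), note that up to isomorphism the images of $\Gamma_i$ are $\Gamma_1,\dots,\Gamma_i$, and the images of $C_j$ are $C_0,\dots,C_j$. The two families share only $\Gamma_1=C_0$.
\end{proof}

Two matters are left open. Rapidity was used in Lemma~\ref{lem:thin}, and it is not shown here that Theorem~\ref{thm:model}(1) can be extended to all P-points. Also, while the preserved ultrafilters may live on any space with finite degrees, the implications between existence statements have been classified only for the spaces of words.

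\end{document}
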